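\documentclass[aps,pre,amsmath,amssymb,nofootinbib,onecolumn]{revtex4}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}

\begin{document}

\title{Pfaffian Level Correlations of All Orders from Periodic-Orbit Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We sum the encounter expansion of periodic-orbit theory in closed form, for a ratio of arbitrarily many spectral determinants. The summation covers the three Wigner-Dyson classes and the crossovers induced by a weak magnetic field. The result is an exact identity of power series and has the form of a Pfaffian. With the Riemann-Siegel lookalike formula and Borel summation it yields, for every $n$, the complete $n$-level correlation function of the Gaussian orthogonal and unitary ensembles and of the Pandey-Mehta ensembles between them, oscillatory terms included. The level-spacing distributions follow. For half-integer spin the same inputs give all terms of the random-matrix result except those oscillating with the frequency of Kramers doublets; these are fixed by analyticity under one further assumption. The usual hypotheses of the semiclassical theory are assumed throughout.
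\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The conjecture of Bohigas, Giannoni and Schmit (BGS) \cite{BGS} concerns the entire local statistics of the levels of a chaotic system. That statistics is encoded in the $n$-level correlation functions
\begin{equation}
R_n(\epsilon_1,\ldots,\epsilon_n)=\bar\rho^{\,-n}\Big\langle\prod_{j=1}^n\rho(E+\epsilon_j/\bar\rho)\Big\rangle ,
\end{equation}
where $\rho$ is the density of states, $\bar\rho$ its local mean, and the average is over $E$. We take the offsets $\epsilon_j$ distinct, and count both members of a Kramers doublet. Random-matrix theory (RMT) predicts \cite{Mehta,PandeyMehta} a Pfaffian of $n\times n$ blocks,
\begin{equation}\label{rmt}
R_n=\Pf\begin{pmatrix}J(\epsilon_i-\epsilon_j)&S(\epsilon_i-\epsilon_j)\\-S(\epsilon_i-\epsilon_j)&D(\epsilon_i-\epsilon_j)\end{pmatrix}_{i,j=1}^n ,\qquad S(\epsilon)=\frac{\sin\pi\epsilon}{\pi\epsilon},
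\end{equation}
with
\begin{equation}\label{JD}
J(\epsilon)=\frac1\pi\int_1^\infty\! d\kappa\,\kappa^{-\eta}\,\ee^{-b\kappa^2/4}\sin\pi\kappa\epsilon,\qquad
D(\epsilon)=-\pi\int_0^1\! d\kappa\,\kappa^{\eta}\,\ee^{b\kappa^2/4}\sin\pi\kappa\epsilon .
\end{equation}
The parameter $b\geq0$ measures the breaking of time-reversal (${\cal T}$) invariance. The limit $b\downarrow0$ gives the Gaussian orthogonal ensemble (GOE) for $\eta=1$ and the symplectic one (GSE) for $\eta=-1$. For the unitary ensemble (GUE) one sets $J=D=0$.

Semiclassical work starts from Gutzwiller's trace formula \cite{Gutzwiller} and has mostly dealt with $n=2$. Berry \cite{Berry} found the first term of the small-time form factor, and Sieber and Richter \cite{SR} the second. M\"uller, Heusler, Braun, Haake and Altland \cite{MHBHA} obtained all terms, in the three classes, from pairs of orbits that differ in close encounters. The oscillatory part of $R_2$ was reached in \cite{Heusler,KM,NJP} through a ratio of four spectral determinants and the Riemann-Siegel lookalike formula of Berry and Keating \cite{BK}. Braun \cite{Braun} extended that result to half-integer spin. For weak magnetic fields, low orders of $R_2$ were calculated in \cite{Field,Saito}; Saito, Nagao, M\"uller and Braun \cite{Saito} also gave the rules for all orders and matched them to a $\sigma$-model.

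Less is known for $n>2$. In the unitary class, Nagao and M\"uller \cite{NM} derived (\ref{rmt}) with encounters neglected, and M\"uller and Novaes \cite{MNb} showed that encounters cancel in the non-oscillatory part. In the orthogonal class, M\"uller and Novaes \cite{MNa} confirmed the leading non-oscillatory terms of the first few $R_n$. Nagao and M\"uller had asked how the Pfaffian could arise from periodic orbits; to our knowledge that question has remained open. For quantum graphs, all $n$ have been treated by supersymmetry \cite{PW}. A recent review of the periodic-orbit approach is \cite{Review}.

Here we carry out the sum over encounters for all $n$, to all orders, and for all $b$.

\subsection{Overview}

Our physical inputs are those already used for $n=2$.

(i) The trace formula applies. The only systematic contributions come from sets of orbits that coincide up to time reversal or differ in encounters, and they have the weights derived from hyperbolicity and ergodicity in \cite{MHBHA,NJP,Saito}.

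(ii) Spectral determinants in a numerator obey the Riemann-Siegel lookalike formula, whose cutoff is dropped as in \cite{KM,NJP,NM}.

(iii) The resulting divergent series are summed by Borel's method.

Input (i) defines a power series whose coefficients are finite combinatorial sums. Our central result, Eq.~(\ref{main}), evaluates that series exactly. Its proof has two steps. We first give every orbit the weight $+1$, which turns the series into the expansion of a solvable integral over a Grassmann manifold. We then write the solution as a differential operator acting on the diagonal approximation. In that form it is polynomial in the weights, order by order, and so extends to the weights $\pm1$ of a ratio of determinants.

Section \ref{sec:rules} sets up the expansion and Section \ref{sec:sum} sums it. Section \ref{sec:corr} derives (\ref{rmt}) for spinless systems. Half-integer spin is treated in Section \ref{sec:spin}, and Section \ref{sec:sigma} comments on the $\sigma$-model. Three technical points are left to Appendices.

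\section{Generating function and encounters}\label{sec:rules}

\subsection{Spectral determinants}

We describe an offset $\epsilon$ by $X=-2\pi\ii\epsilon$, write ${\cal D}(X)=\det(E+\epsilon/\bar\rho-H)$, and consider
\begin{equation}
Z=\Big\langle\prod_{j=1}^n\frac{{\cal D}(v_j)}{{\cal D}(u_j)}\Big\rangle .
\end{equation}
The arguments are listed as $(X_1,\ldots,X_{2n})=(u_1,v_1,\ldots,u_n,v_n)$. We put $d_a=1$ for denominators and $d_a=-1$ for numerators. A denominator is retarded ($s_a=1$) or advanced ($s_a=-1$) according to the sign of ${\rm Re}\,X_a$. Since $\rho$ is $\ii/2\pi$ times the difference of the traces of the retarded and advanced Green functions,
\begin{equation}\label{RfromZ}
R_n=\sum_{s_1,s_3,\ldots,s_{2n-1}}\ \prod_{j=1}^n\Big(s_{2j-1}\frac{\partial}{\partial v_j}\Big)Z\,\Big|_{v_j=u_j=-2\pi\ii\epsilon_j}.
\end{equation}

The trace formula gives a retarded determinant as
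\begin{equation}\label{det}
{\cal D}(X)\propto\exp\Big(-\ii\pi\bar N(E)+\frac X2-\sum_\gamma F_\gamma\,\ee^{\ii S_\gamma/\hbar-XT_\gamma/T_H}\Big).
\end{equation}
Here $\bar N$ is the mean counting function and $T_H=2\pi\hbar\bar\rho$. The orbit $\gamma$ has action $S_\gamma$, period $T_\gamma$ and stability amplitude $F_\gamma$. The advanced expression follows from $\ii\to-\ii$, $F_\gamma\to F_\gamma^*$, $X\to-X$.

Input (ii) replaces each numerator by the sum of its retarded and advanced expressions, so that the numerators acquire signs $s_a$ as well. The phases $\pi\bar N(E)$ must cancel for a term to survive the average. Thus
\begin{equation}\label{RS}
Z=\sum_{s_2,s_4,\ldots,s_{2n}}Z_s,\qquad\text{restricted to }\ \sum_aq_a=0,\qquad q_a=d_as_a .
\end{equation}
Each ``sector'' $Z_s$ is expanded for ${\rm Re}\,s_aX_a>0$ and then continued to real energies.

In a given sector we call the retarded arguments $x_j$ and the advanced ones $-y_k$. When the exponentials (\ref{det}) are expanded, every orbit carries the {\it label} $j$ or $k$ of its determinant. It also carries a {\it weight} $m_j$ or $m'_k$, equal to the sign $d_a$ of that determinant. The restriction in (\ref{RS}) and $\sum_ad_a=0$ imply
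\begin{equation}\label{neutral}
\sum_jm_j=\sum_km'_k=0 .
\end{equation}

\subsection{Structures}

Orbits that are not repeated between the retarded and the advanced set must differ in encounters. A {\it structure} consists of the following data.

There are $V\geq0$ numbered encounters, of sizes $l_\alpha\geq2$. An $l$-encounter has $l$ left and $l$ right ports. Its $i$-th retarded stretch joins left port $i$ to right port $i$, and its $i$-th advanced stretch joins left port $i$ to right port $i+1$ (mod $l$). The ports are paired by $L=\sum_\alpha l_\alpha$ links. Together with the retarded stretches the links form the retarded orbits, and together with the advanced stretches the advanced ones. Finally, each orbit is given a label and a sense of traversal.

The same set of orbits is described $V!\prod_\alpha2l_\alpha$ times, because the numbering of the encounters, the first stretch of each, and its left side are arbitrary. In the unitary class all stretches must run from left to right, and $2l_\alpha$ becomes $l_\alpha$.

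\subsection{Contribution of each structure}

We recall the weights of \cite{NJP,Saito,MNa}. Let $\sigma_i,\sigma_i'=\pm1$ be the senses of the retarded and advanced stretches of an encounter, and $j_i,k_i$ their labels. A weak magnetic field adds to each stretch a Gaussian random phase which changes sign with the sense. After averaging that phase, an encounter of duration $t$ contributes $\ee^{-\Gamma t/T_H}$ with
\begin{equation}\label{Gamma}
\Gamma=\sum_{i=1}^l(x_{j_i}+y_{k_i})+b\,\nu^2,\qquad \nu=\frac12\sum_{i=1}^l(\sigma_i-\sigma_i') .
\end{equation}
The constant $b$ is proportional to the squared field. The same formula with $l=1$ applies to a link.

Integration over the duration of a link gives $T_H/\Gamma$. For an encounter one integrates $\ee^{\ii\Delta S/\hbar-\Gamma t/T_H}/(\Omega^{l-1}t)$ over the stable and unstable separations of the stretches, with $\Omega$ the volume of the energy shell. Only the term linear in $\Gamma$ survives as $\hbar\to0$ \cite{MHBHA}, and it equals $-\Gamma/T_H^{\,l}$. The powers of $T_H$ cancel, leaving
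\begin{equation}\label{Zoff}
Z_{\rm off}=\sum_{\rm structures}\frac{1}{V!}\prod_{\rm ret.\ orbits}\!\!m_j\prod_{\rm adv.\ orbits}\!\!m_k'\ \prod_{\alpha=1}^V\frac{-\eta^{\,l_\alpha-1}\Gamma_\alpha}{2l_\alpha}\ \prod_{\rm links}\frac1\Gamma .
\end{equation}
This is Eq.~(47) of \cite{Saito}, written for any number of labels and including the empty structure. We have inserted a formal parameter $\eta$ to count the order $L-V$. Its physical value is $1$ for spinless systems.

The repeated orbits factor out \cite{NJP,Saito}. By the sum rule of Hannay and Ozorio de Almeida \cite{HOdA} they give the exponential of $\int_0^\infty\frac{d\tau}{\tau}(1+\ee^{-b\tau})\sum_{jk}m_jm_k'\ee^{-(x_j+y_k)\tau}$. Altogether,
\begin{equation}\label{Zs}
Z_s=\ee^{-\frac12\sum_aq_aX_a}\prod_{j,k}(x_j+y_k)^{-m_jm_k'}\ \Xi\,Z_{\rm off},\qquad
\Xi=\prod_{j,k}(x_j+y_k+b)^{-m_jm'_k}.
\end{equation}
The factor $\Xi$ is due to mutually time-reversed orbits and is absent in the unitary class.

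\section{Combinatorics}\label{sec:sum}

\subsection{Reduction to unit weights}\label{sec:label}

We now regard (\ref{Zoff}) as defined for arbitrary complex weights and any number of labels. By a {\it label sum} we mean a finite sum of expressions
\begin{equation}
\sum_{j_1,\ldots,j_r}\ \sum_{k_1,\ldots,k_{r'}}m_{j_1}\cdots m_{j_r}\,m'_{k_1}\cdots m'_{k_{r'}}\ \phi(x_{j_1},\ldots,x_{j_r};y_{k_1},\ldots,y_{k_{r'}}),
\end{equation}
where $\phi$ does not depend on the number of labels and is holomorphic when all its arguments have positive real parts. Products of label sums are label sums. Each coefficient of $Z_{\rm off}$ is a label sum, since only finitely many arrangements of encounters and links have a given $L-V$.

We speak of {\it unit weights} if there are $p$ labels of each kind, all of weight $1$, and the $x_j$, as well as the $y_k$, are positive and distinct. The following principle will be used twice.

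{\it If a label sum vanishes for unit weights and every $p$, it vanishes whenever $\sum_jm_j=\sum_km'_k$.}

Indeed, by analyticity it vanishes for all arguments when the weights are $1$. Letting arguments coincide adds their weights. The label sum therefore vanishes for all positive integer weights with equal totals. For fixed arguments it is a polynomial in the weights. A polynomial on the hyperplane $\sum m_j=\sum m_k'$ that vanishes at all lattice points of an open cone is zero.

It is convenient to enlarge (\ref{Zoff}) to a series $\tilde Z$ by admitting auxiliary vertices. These are built like encounters and are counted in $V$, but may have any size $l\geq1$ and carry the factor
\begin{equation}\label{aux}
M\eta^l/l,\qquad M=\sum_jm_j+\sum_km_k' .
\end{equation}
The coefficients of $\tilde Z$ are again label sums. Under (\ref{neutral}) we have $M=0$ and hence $\tilde Z=Z_{\rm off}$.

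\subsection{Unitary case}

Take unit weights and let $B$ be a complex $p\times p$ matrix. For a diagonal matrix $Y={\rm diag}(Y^{(1)},Y^{(2)})$ define
\begin{align}
\Phi_Y(h)&=\tr\ln\big(1+\ee^{hY^{(1)}}B\,\ee^{-hY^{(2)}}B^\dagger\big)\nonumber\\
&=\sum_{l\geq1}\frac{(-1)^{l-1}}l\sum_{a_i,c_i}\ee^{h\sum_i(Y^{(1)}_{a_i}-Y^{(2)}_{c_i})}\prod_{i=1}^lB_{a_ic_i}B^*_{a_{i+1}c_i},\label{Phi}
\end{align}
where $a_{l+1}=a_1$. With $X={\rm diag}(x_1,\ldots,x_p,-y_1,\ldots,-y_p)$ and ${\cal A}=\Phi_X'(0)$ consider
\begin{equation}\label{I}
I(\Lambda)=\int dB\,\det(1+BB^\dagger)^{-2p}\,\ee^{-\Lambda{\cal A}} .
\end{equation}

Let $P$ be the orthogonal projector onto the column space of $\Psi=\binom{1}{B^\dagger}$. The measure in (\ref{I}) is the invariant measure on the compact manifold of such projectors. Differentiating $\Phi_Y(h)=h\tr Y^{(1)}+\ln\det(\Psi^\dagger\ee^{-hY}\Psi)$ gives
\begin{equation}\label{derivs}
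\Phi_Y'(0)=\tr Y^{(1)}-\tr PY,\qquad\Phi_Y''(0)=\tr PY(1-P)Y .
\end{equation}
Thus ${\cal A}\geq0$, with a single, non-degenerate zero at $B=0$. By Laplace's method the asymptotic series of $I$ for $\Lambda\to\infty$ is the Wick expansion around that point.

The Wick expansion generates structures, as in \cite{NJP}. In (\ref{Phi}), read $B_{a_ic_i}$ as left port $i$ and $B^*_{a_{i+1}c_i}$ as right port $i+1$. The index $a_i$ is then shared by the ends of the $i$-th retarded stretch, and $c_i$ by the ends of the $i$-th advanced one. The derivative in $h$ supplies the factor $\Gamma$. The term $l=1$ is Gaussian and makes each contraction a link with factor $1/(\Lambda\Gamma)$.

We assign the factor $1/\Lambda$ of each link in equal parts to its two ports. A term with $l\geq2$ then contributes $(-1/\Lambda)^{l-1}(-\Gamma/l)$. The $l$-th term in the logarithm of the measure contributes $2p(-1/\Lambda)^l/l$, which is (\ref{aux}). Therefore
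\begin{equation}\label{laplace}
I(\Lambda)/I_0(\Lambda)\sim\tilde Z\big|_{\eta=-1/\Lambda},
\end{equation}
where $I_0$ is the leading asymptotic term of $I$.

On the other hand, the Harish-Chandra-Itzykson-Zuber formula \cite{HCIZ}, applied to a projector, gives
\begin{equation}
I\propto\sum_{T}\frac{\exp\Lambda\big(\sum_{a\in T}X_a-\sum_jx_j\big)}{\prod_{a\in T,\,c\notin T}\Lambda(X_a-X_c)},
\end{equation}
with $T$ running over the $p$-element subsets of $\{1,\ldots,2p\}$. One term is a pure power of $\Lambda$ and the others are exponentially small. Hence $\tilde Z=1$ for unit weights. By Section \ref{sec:label}, $Z_{\rm off}=1$ in every sector. This extends the cancellation found in \cite{MNb} to the oscillatory terms.

\subsection{Orthogonal case and weak magnetic fields}

\subsubsection{Examples}

With ${\cal T}$-invariant classical dynamics the encounters no longer cancel. The first order of (\ref{Zoff}) comes from one 2-encounter, whose ports can be paired in three ways. Put $\zeta_{jk}=x_j+y_k+b$.

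If left is joined to left, we have a Sieber/Richter pair. For each of the four choices of senses, the links have $\Gamma=x_j+y_k$ and $\Gamma=\zeta_{jk}$, and the encounter has $\Gamma=2(x_j+y_k)$. In the other two cases the encounter has $\Gamma=\Gamma_1+\Gamma_2+2b\nu_1\nu_2$, where the subscripts refer to the links. The terms $\Gamma_1$ and $\Gamma_2$ drop out by (\ref{neutral}). Table \ref{tab} lists what remains.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}\hline
links&retarded orbits&advanced orbits&coefficient of $\eta$\\ \hline\hline
left 1--left 2, right 1--right 2&1&1&$-2\sum_{jk}m_jm_k'/\zeta_{jk}$\\ \hline
left 1--right 2, left 2--right 1&1&2&$-b\sum_jm_j\big(\sum_km_k'/\zeta_{jk}\big)^2$\\ \hline
left 1--right 1, left 2--right 2&2&1&$-b\sum_km'_k\big(\sum_jm_j/\zeta_{jk}\big)^2$\\ \hline
\end{tabular}
\caption{First order of $Z_{\rm off}$, for any number of determinants.}\label{tab}
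\end{table}

\subsubsection{Structures and a real matrix integral}

Return to unit weights, and let $B$ now be a {\it real} $2p\times2p$ matrix. Then $P$ projects onto a $2p$-dimensional subspace of $\mathbb R^{4p}$, and the invariant measure is again the one in (\ref{I}).

We regard $\mathbb R^{4p}$ as $\mathbb C^{2p}$, with one complex coordinate for each label, and let $X$ act diagonally as before. Multiplication by $\ii$ is a real operator ${\cal J}$ with eigenvalues $\ii\sigma$, $\sigma=\pm1$. Put $\Sigma=-\ii{\cal J}$. In a basis of mutually conjugate eigenvectors, the indices of $B$ are $a=(j,\sigma)$ and $c=(k,\sigma')$. Reality means $B_{\bar a\bar c}=B_{ac}^*$, where the bar reverses the sign. We choose
\begin{equation}\label{action}
{\cal A}=\tfrac12\Phi_X'(0)+\tfrac b8\Phi_\Sigma''(0)
=\sum_{l\geq1}\frac{(-1)^{l-1}}{2l}\sum_{a_i,c_i}\Gamma\,\prod_{i=1}^lB_{a_ic_i}B^*_{a_{i+1}c_i}.
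\end{equation}
The second derivative produces $(2\nu)^2$, so $\Gamma$ is exactly (\ref{Gamma}).

The Gaussian term gives $\langle B_{ac}B_{ac}^*\rangle=\langle B_{ac}B_{\bar a\bar c}\rangle=1/(\Lambda\Gamma)$. The first contraction is a link between opposite sides of encounters and preserves the senses. The second, like its conjugate, is a link between equal sides and reverses them. The sums over $\sigma,\sigma'$ thus become the sums over the senses of the orbits. By (\ref{derivs}) the magnetic term is non-negative, so $B=0$ remains the only minimum. Hence (\ref{laplace}) holds for the action (\ref{action}) as well.

\subsubsection{Evaluation for unit weights}

Let the columns of a complex $2p\times2p$ matrix $U$ be a real-orthonormal basis of the range of $P$. Then $U^\dagger U=1+\ii\omega$, with $\omega$ real and antisymmetric. Denote the eigenvalues of $\ii\omega$ by $\pm\kappa_1,\ldots,\pm\kappa_p$, with $0\leq\kappa_i\leq1$. Their joint density is proportional to $\prod_{i<j}(\kappa_i^2-\kappa_j^2)^2$; see Appendix \ref{app:angles}.

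The Hermitian matrix $Q=UU^\dagger-1$ has the same eigenvalues as $\ii\omega$ and depends only on $P$. Its distribution is invariant under unitary conjugation, because ${\rm U}(2p)\subset{\rm O}(4p)$. The real traces in (\ref{derivs}) can be expressed through traces over $\mathbb C^{2p}$, as $\tr PX=\tr_{\mathbb C}X(1+Q)$ and $\tr P\Sigma P\Sigma=\tr\omega^T\omega=2\sum_i\kappa_i^2$. Thus
\begin{equation}
{\cal A}=\tfrac12\sum_j(x_j+y_j)-\tfrac12\tr_{\mathbb C}XQ+\tfrac b4\sum_i(1-\kappa_i^2).
\end{equation}

The average over the eigenvectors of $Q$ is therefore an integral over the {\it unitary} group. By \cite{HCIZ} it is proportional to $\det[\ee^{\Lambda X_a\kappa_i/2},\ee^{-\Lambda X_a\kappa_i/2}]$, divided by the Vandermonde determinants of the $\Lambda X_a$ and of the $\pm\kappa_i$. The latter is $\pm\prod_i2\kappa_i\prod_{i<j}(\kappa_i^2-\kappa_j^2)^2$, and it cancels the density of the $\kappa_i$ up to $\prod_i\kappa_i^{-1}$. Expanding the determinant into $2\times2$ minors, one for each $\kappa_i$, gives de Bruijn's Pfaffian \cite{deBruijn},
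\begin{equation}\label{IPf}
I\propto\Pf\Big[\ee^{-\Lambda(|X_a|+|X_c|)/2}\int_0^1\frac{d\kappa}\kappa\,\ee^{-\Lambda b(1-\kappa^2)/4}\sinh\frac{\Lambda\kappa(X_a-X_c)}2\Big]_{a,c=1}^{2p}.
\end{equation}
The omitted factor depends on $\Lambda$ only through a pure power.

Entries that join two retarded or two advanced labels are exponentially small for $\Lambda\to\infty$. The other entries are dominated by $\kappa$ near $1$. With $\kappa=1-2t/\Lambda$ and $\eta=-1/\Lambda$, Watson's lemma gives them the expansion $\Lambda^{-1}g_+(x_j+y_k)$, where
\begin{equation}\label{g}
g_m(z)=\int_0^\infty dt\,\ee^{-(z+b)t}\,w(mt)^m,\qquad w(t)=\frac{\ee^{-\eta bt^2}}{1+2\eta t},\qquad m=\pm1 .
\end{equation}
These integrals are to be taken term by term in $\eta$. The Pfaffian reduces to a $p\times p$ determinant, and (\ref{laplace}) yields
\begin{equation}\label{unit}
\tilde Z=\frac{\det\big[g_+(x_j+y_k)\big]}{\det\big[(x_j+y_k+b)^{-1}\big]}\qquad\text{for unit weights.}
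\end{equation}

\subsubsection{Weights of both signs}

For weights $\pm1$ define, with $\partial_j=\partial/\partial x_j$,
\begin{equation}
\Delta=\prod_{i<j}(x_i-x_j)^{m_im_j},\qquad W=\prod_jw(-m_j\partial_j)^{m_j}.
\end{equation}
We claim that
\begin{equation}\label{operator}
\tilde Z=(\Delta\,\Xi)^{-1}\,W\,(\Delta\,\Xi)\qquad\text{whenever }\sum_jm_j=\sum_km_k' .
\end{equation}
For unit weights this is (\ref{unit}). Indeed, Cauchy's determinant in the denominator of (\ref{unit}) equals $\Delta\,\Xi$ up to a factor independent of the $x_j$, and $W$ turns each of its entries into $g_+$. By Section \ref{sec:label}, it remains to show that each coefficient on the right of (\ref{operator}) is given by one and the same label sum for all choices of signs.

Write $\ln w(t)=\sum_{r\geq1}c_rt^r$. Then
\begin{equation}
W=\exp\sum_r(-1)^rc_r{\cal O}_r,\qquad{\cal O}_r=\sum_jm_j(m_j\partial_j)^r .
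\end{equation}
At a given order in $\eta$ this is a fixed polynomial in the ${\cal O}_r$. So it suffices to show that $(\Delta\,\Xi)^{-1}{\cal O}_r\,\Delta\,\Xi$ takes a label sum $F$ into a label sum.

Let $F^{\xi,h}$ be $F$ with two extra retarded labels: one with argument $\xi+h$ and weight $1$, the other with argument $\xi$ and weight $-1$. For distinct $x_j$ and small $h$ we have\footnote{Contour representations of this kind are familiar for Macdonald's difference operators and their two-species deformations \cite{Macdonald}.}
\begin{equation}\label{contour}
\frac1{\Delta\,\Xi}\sum_jm_j\ee^{hm_j\partial_j}(\Delta\,\Xi\,F)=\frac1h\oint\frac{d\xi}{2\pi\ii}\prod_j\Big(1+\frac h{\xi-x_j}\Big)^{m_j}\prod_k\Big(1+\frac h{\xi+y_k+b}\Big)^{-m'_k}F^{\xi,h},
\end{equation}
where the contour surrounds all $x_j$ within the right half-plane.

To verify (\ref{contour}), take residues. A label with $m_j=1$ gives a simple pole at $\xi=x_j$, and a label with $m_j=-1$ gives one at $\xi=x_j-h$. In both cases the $j$-th factor has residue $m_jh$. At the pole, one extra label cancels label $j$ and the other reinstates it at $x_j+m_jh$. The remaining factors are the ratios by which $\Delta$ and $\Xi$ change under that shift. The residue is thus the $j$-th term on the left.

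Now expand (\ref{contour}) in $h$. The left side generates the ${\cal O}_r$. On the right, the coefficients of the two products are polynomials in the sums $\sum_jm_j(\xi-x_j)^{-r}$ and $\sum_km_k'(\xi+y_k+b)^{-r}$, as one sees by taking logarithms. The coefficients of $F^{\xi,h}$ are label sums depending holomorphically on $\xi$. For fixed summation indices, the contour integral is holomorphic in the $x_j$ and $y_k$, including where some $x_j$ coincide. Each coefficient is therefore a label sum, which proves (\ref{operator}).

\subsubsection{Pfaffian form}

We return to a sector of the generating function, where $\tilde Z=Z_{\rm off}$. For signs $q_a=\pm1$ with vanishing sum, Cauchy's identity can be written as
\begin{equation}\label{cauchy}
C_q(X)\equiv\prod_{a<c}(X_a-X_c)^{q_aq_c}=\Pf\Big[\frac{\delta_{q_a,-q_c}}{X_a-X_c}\Big].
\end{equation}
Multiply (\ref{Zs}) by $C_d(X)$. If the retarded arguments are listed first, $C_d$ is the product of $\Delta$, of $\prod_{jk}(x_j+y_k)^{m_jm_k'}$, and of a factor containing only the $y_k$. With (\ref{operator}) we find
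\begin{equation}
C_d(X)\,Z_s=\ee^{-\frac12\sum_aq_aX_a}\;W\,C_q(\tilde X),\qquad\tilde X_a=X_a+\tfrac12s_ab .
\end{equation}
Both sides change by the same sign when the list is reordered, so this holds for any order.

Every term of a Pfaffian contains each index in exactly one entry. Hence $W$ and the exponential may be applied to (\ref{cauchy}) entry by entry. An entry with two advanced indices is not affected by $W$. A non-zero entry with two retarded indices has $m_c=-m_a$ and is annihilated by $\partial_a+\partial_c$, so its two factors in $W$ cancel. A non-zero mixed entry has equal weights $m$, and $W$ turns $(z+b)^{-1}$ into $g_m(z)$.

We have arrived at the sum over all structures. {\it For every $n$, every $b\geq0$ and every sector, as power series in $\eta$,}
\begin{equation}\label{main}
Z_s=\frac{\Pf\,[G_{ac}]_{a,c=1}^{2n}}{C_d(X)},\qquad
G_{ac}=\begin{cases}\dfrac{\ee^{-q_a(X_a-X_c)/2}}{X_a-X_c}&\text{if }s_a=s_c,\ d_a=-d_c,\\[2ex]
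s_a\,f_{d_a}\big(s_a(X_a-X_c)\big)&\text{if }s_a=-s_c,\ d_a=d_c,\\[1ex]
0&\text{otherwise.}\end{cases}
\end{equation}
Here $f_d(z)=\ee^{-dz/2}g_m(z)$, with $m$ the weight of a determinant of type $d$; for spinless systems $m=d$. In the unitary class $\Xi$ and $W$ are absent, and (\ref{main}) holds with $f_\pm=0$.

As a check, take four determinants, with denominators $x_1,y_1$ and numerators $x_2,y_2$. Then (\ref{main}) says
\begin{equation}\label{four}
\Xi\,Z_{\rm off}=1+(x_1-x_2)(y_1-y_2)\,g_+(x_1+y_1)\,g_-(x_2+y_2).
\end{equation}
With $\zeta=z+b$ we have $g_\pm=\zeta^{-1}-2\eta\zeta^{-2}\mp2\eta b\zeta^{-3}+O(\eta^2)$. This reproduces Table \ref{tab}, and Eqs.~(38) and (44) of \cite{Saito}. For $b=0$, (\ref{four}) gives all coefficients found in \cite{Heusler,NJP}, as quoted in Eq.~(8) of \cite{Braun}.

\section{Correlation functions}\label{sec:corr}

\subsection{Summation of the kernels}

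For any $n$, only two series have to be summed. In Appendix \ref{app:borel} we show that both are Borel summable at distinct real energies, i.e., for imaginary $z\neq0$. Borel summation respects sums and products \cite{Sokal}, so it can be done inside the Pfaffian. For $\eta=1$ the sums are
\begin{equation}\label{f}
f_+(z)=\frac12\int_1^\infty d\kappa\,\kappa^{-\eta}\,\ee^{-\kappa z/2-b(\kappa^2-1)/4},\qquad
f_-(z)=\frac12\int_{\pm\ii\infty}^1d\kappa\,\kappa^{\eta}\,\ee^{\kappa z/2+b(\kappa^2-1)/4}.
\end{equation}
The second path lies in the upper half-plane if ${\rm Im}\,z>0$ and in the lower one otherwise.

The substitution $\kappa\to-\kappa$ turns $f_-(-z)$ into an integral with the same integrand and starting point as $f_-(z)$, but ending at $-1$. The difference of the two is an integral from $-1$ to $1$. With $z=-2\pi\ii\epsilon$ we thus obtain the functions (\ref{JD}),
\begin{equation}\label{odd}
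f_+(z)-f_+(-z)=\ii\pi\,\ee^{b/4}J(\epsilon),\qquad f_-(z)-f_-(-z)=\frac\ii\pi\,\ee^{-b/4}D(\epsilon).
\end{equation}

\subsection{Sum over sectors}

The matrix $G$ only joins indices with opposite $q_a$. Its Pfaffian therefore vanishes unless $\sum_aq_a=0$, and the restriction in (\ref{RS}) can be dropped. The factor $C_d$ does not depend on the signs $s_a$. Since each $s_a$ occurs in one entry of each term, the sums in (\ref{RS}) and (\ref{RfromZ}) can be taken entry by entry. The result is $\Pf\bar G/C_d$, where
\begin{align}
\bar G(u_i,u_j)&=-f_+(u_i-u_j)+f_+(u_j-u_i),\nonumber\\
\bar G(u_i,v_j)&=-\frac{2\sinh\frac12(u_i-v_j)}{u_i-v_j},\\
\bar G(v_i,v_j)&=f_-(v_i-v_j)-f_-(v_j-v_i).\nonumber
\end{align}
These entries are regular at $v_j=u_j$. Moreover, $1/C_d$ equals $\prod_j(u_j-v_j)$ times a regular function which is $1$ when all $v_j=u_j$. The $n$ derivatives in (\ref{RfromZ}) must therefore all act on that product, and
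\begin{equation}
R_n=(-1)^n\Pf\bar G\,\big|_{v_j=u_j=-2\pi\ii\epsilon_j}.
\end{equation}

We absorb $(-1)^n$ by changing the signs of the rows and columns of the $u_j$. By (\ref{odd}) the three kinds of entries are then $-\ii\pi\ee^{b/4}J$, $S$, and $(\ii/\pi)\ee^{-b/4}D$. Each term has equally many factors $J$ and $D$, and their prefactors multiply to $1$. We are left with (\ref{rmt}).

{\it Inputs (i)--(iii) thus give the exact $n$-level correlation functions of the GOE, of the GUE, and of the crossover between them, for every $n$.}

At $v=u$ a sector carries the phase $\prod_j\ee^{\ii\pi(s_{2j-1}-s_{2j})\epsilon_j}$. The non-oscillatory part of $R_n$ hence comes from the sectors with $s_{2j}=s_{2j-1}$. These are the sectors given by the trace formula alone. The agreement of the non-oscillatory series with RMT, to all orders and for all $n$, therefore needs only input (i).

\subsection{Form factor and spacing distribution}

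The Laplace transform of the small-time form factor $K(\tau)$ is obtained by omitting the exponential in (\ref{Zs}) and differentiating with respect to $x_2$ and $y_2$ at $x_2=x_1$, $y_2=y_1$. By (\ref{four}) it equals $z^{-2}+g_+(z)g_-(z)$, with $z=x_1+y_1$. The convolution theorem gives
\begin{equation}
K(\tau)=\tau+\int_0^\tau dt\,\frac{1-2\tau+2t}{1+2t}\,\ee^{-b\tau(1-\tau+2t)},\qquad\tau<1 .
\end{equation}
At $b=0$ this is $2\tau-\tau\ln(1+2\tau)$, the result of \cite{MHBHA}.

With all $R_n$ available we can also treat quantities that no finite number of them determines. Reading the $R_n$ as densities, the probability that an interval of $\ell$ mean spacings contains no level is
\begin{equation}
{\cal E}(\ell)=\sum_{n\geq0}\frac{(-1)^n}{n!}\int_{[0,\ell]^n}d^n\epsilon\,R_n .
\end{equation}
The entries of (\ref{rmt}) are bounded by a constant $c$, so Hadamard's inequality gives $|R_n|\leq(2n)^{n/2}c^n$ and the series converges. It coincides term by term with its random-matrix counterpart. The nearest-neighbor spacing distribution ${\cal E}''(\ell)$ is therefore that of RMT.

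\section{Half-integer spin and the symplectic class}\label{sec:spin}

\subsection{Sum over structures}

For a particle with spin ${\sf s}$, each $F_\gamma$ is multiplied by the trace of the spin rotation along $\gamma$. As in \cite{MHBHA} we assume ergodicity of the combined motion, so that the rotations along different links are independent and uniformly distributed on ${\rm SU}(2)$. The diagonal factors are then unchanged. For half-integer ${\sf s}$, a structure with $N_{\rm orb}$ orbits in total acquires the factor
\begin{equation}
(-1)^{L-V+N_{\rm orb}}\,(2{\sf s}+1)^{V-L}.
\end{equation}
This was shown by Bolte and Harrison \cite{BH} for two orbits and by Braun \cite{Braun} for any number. The powers of $2{\sf s}+1$ cancel against the increase of $T_H$. The signs amount to
\begin{equation}
\eta=-1,\qquad m=-d .
\end{equation}
Reversing all weights leaves $\Xi$, $\Delta$ and (\ref{neutral}) unchanged. So (\ref{main}) holds as it stands, and by Appendix \ref{app:borel} the Borel sums are (\ref{f}) with $\eta=-1$.

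\subsection{Correlation functions}

The integrand of $f_-$ now has a pole at $\kappa=0$, and the path from $-1$ to $1$ passes it on the side given by ${\rm Im}\,z$. The principal value gives $D$, and the half residue adds a constant. Section \ref{sec:corr} therefore leads to (\ref{rmt}) with $D$ replaced by
\begin{equation}\label{Dtilde}
\tilde D(\epsilon)=D(\epsilon)+\tfrac12\pi^2\sgn\epsilon .
\end{equation}

To see which terms of the random-matrix result are reproduced, insert $D=\tilde D-\frac12\pi^2\sgn\epsilon$ in (\ref{rmt}). Each of $S$, $J$, $\tilde D$ is a combination of $\ee^{\pm\ii\pi\epsilon}$ with non-oscillatory amplitudes. In a term without the constant, each $\epsilon_j$ has the phase $1$ or $\ee^{\pm2\pi\ii\epsilon_j}$. In a term with the constant, some $\epsilon_j$ has the phase $\ee^{\pm\ii\pi\epsilon_j}$, whose period is the spacing of Kramers doublets. Inputs (i)--(iii) give exactly the terms of the first kind. In particular, the whole non-oscillatory part of every $R_n$ agrees with the GSE and with its crossover to the GUE.

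Terms of the second kind are missing already for $n=2$ and $b=0$. Braun \cite{Braun} recognized them there as a Stokes phenomenon and fixed them by a reality condition. For general $n$ we need a corresponding assumption:

(iv) The generating function differs from the Borel sum only in the coefficients of the terms generated by the residue at $\kappa=0$.

These coefficients may be arbitrary, as long as they do not depend on the $v_j$. We show in Appendix \ref{app:stokes} that analyticity of $Z$ in the $v_j$ leaves a single possibility, namely to replace $\tilde D$ by $D$. With (iv), the full result (\ref{rmt}) thus follows for $\eta=-1$ as well.

\section{Relation to the $\sigma$-model}\label{sec:sigma}

The integral (\ref{I}) is a compact zero-dimensional $\sigma$-model for the matrix $2P-1$, in rational parametrization. That its vertices correspond to encounters was found in \cite{MHBHA,NJP}, and for a magnetic field in \cite{Saito}. Agreement with RMT was to be expected on those grounds. Solving an auxiliary matrix model in order to sum the diagrams is the strategy of \cite{MNb} in the unitary class. Within RMT, related integrals describe products of characteristic polynomials \cite{BrezinHikami}, and Pfaffian formulas for their ratios in the GOE and GSE are due to Borodin and Strahov \cite{BS}.

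What the present treatment adds is the evaluation (\ref{main}) of the orbit sum itself, separately in each sector. No random Hamiltonian enters. The passage from (\ref{unit}) to (\ref{operator}) resembles a replica limit, but it only interpolates polynomials and is therefore unique.

\section{Conclusions and outlook}

We have summed the encounter expansion for any number of spectral determinants. All encounters together act on the diagonal approximation as a product of one-variable differential operators. They therefore preserve its Cauchy form and only change two kernels. The sum over the Riemann-Siegel sectors then produces the Pfaffian of RMT.

This does not prove the BGS conjecture. Equation (\ref{main}) is an exact statement about the series (\ref{Zoff}). That this series describes an individual quantum system rests on input (i), in particular on the cancellation of all other action correlations. The oscillatory terms also require (ii) and (iii), and the doublet terms for half-integer spin require (iv). Our result is that, for spinless systems, the hypotheses used for two levels already imply the random-matrix statistics of any number of levels.

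It would be desirable to derive (iv) from periodic orbits. Correlations between spectra at different values of an external parameter are a natural next case, since they only modify the quadratic term in (\ref{Gamma}).

\appendix

\section{Distribution of the $\kappa_i$}\label{app:angles}

Let $N$ be a $2p\times2p$ matrix of independent standard complex Gaussian variables. Its columns are independent isotropic vectors in $\mathbb R^{4p}$, so their real span is invariantly distributed. Write $N^\dagger N=A+\ii A'$, with $A$ real symmetric and $A'$ real antisymmetric. Since $N$ is square, the complex Wishart density of $N^\dagger N$ is proportional to $\ee^{-\tr A}$ on the positive matrices.

We may take $U=NA^{-1/2}$, which gives $\omega=A^{-1/2}A'A^{-1/2}$. For fixed $A$ this is a linear change of variables. Hence $\omega$ is uniformly distributed over the real antisymmetric matrices with $1+\ii\omega>0$. The eigenvalue Jacobian of real antisymmetric matrices of even size is $\prod_{i<j}(\kappa_i^2-\kappa_j^2)^2$ \cite{Mehta}, and this is the density on $[0,1]^p$ used in the text.

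\section{Borel sums}\label{app:borel}

We treat both cases together by writing $\eta=\pm\vartheta$ and $m=\pm d$, with $\vartheta>0$ finally set to $1$. The substitution $t=\theta/\vartheta$ in (\ref{g}) shows that $g_m$ is the expansion in $\vartheta$ of
\begin{equation}\label{boreli}
\frac1\vartheta\int_0 d\theta\,(1+2d\theta)^{-m}\,\ee^{-\varphi(\theta)/\vartheta},\qquad\varphi(\theta)=(z+b)\theta+d\,b\,\theta^2 .
\end{equation}
Its Borel transform is $(1+2d\theta)^{-m}/\varphi'(\theta)$, regarded as a function of $\varphi$ on the branch with $\theta=0$ at $\varphi=0$.

The only possible singularities are a pole at $\varphi=-d(z/2+b/4)$ and, for $b>0$, a branch point at $\varphi=-d(z+b)^2/4b$. Neither is real for imaginary $z\neq0$. The transform is thus holomorphic and polynomially bounded in a strip around the positive axis, locally uniformly in $z$. The series is Borel summable \cite{Sokal}, and its sum is (\ref{boreli}) taken along the path on which $\varphi\geq0$.

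For $b=0$ that path is the ray $\theta=\varphi/z$. For $b>0$, ${\rm Im}\,\varphi$ does not vanish at any non-zero real or imaginary $\theta$. The path therefore stays in the quadrant where it starts, ${\rm Re}\,\theta>0$ and ${\rm Im}\,\theta\;{\rm Im}\,z<0$.

If $d=1$, the path can be deformed into the ray of that quadrant making the angle $\pi/8$ with the real axis. This shows continuity at $b=0$. For $b>0$ it can be deformed further, into the positive axis. If $d=-1$, the path goes to infinity in the direction $-\ii\sgn{\rm Im}\,z$. Setting $\kappa=1+2d\theta$ and multiplying by $\ee^{-dz/2}$ gives (\ref{f}) in both cases.

\section{Uniqueness of the doublet terms}\label{app:stokes}

Fix the denominators. Consider the matrix obtained from $G$ by summing over the signs of the numerators only, with $D$ in place of $\tilde D$. For a set $T$ of an even number of numerators, let $\Pi_T$ be its Pfaffian with the rows and columns in $T$ deleted.

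For a fixed order of the numerator energies, the extra terms in (\ref{Dtilde}) are constants. Expanding in them brings the Borel sum to the form
\begin{equation}\label{ansatz}
C_d\,Z=\Pi_\emptyset+\sum_{T\neq\emptyset}c_T\,\Pi_T .
\end{equation}
The precise content of assumption (iv) is that the true $Z$ has this form, with some $c_T$ independent of the $v_j$. Both sides are meromorphic in the $v_j$, so the identity extends to all their values. As $Z$ is entire in the $v_j$ and $C_d$ vanishes for $v_i=v_j$, the right side must vanish there too.

Let ${\cal M}_j$ take the mean of the two limits $v_j\to\pm\ii\infty$. Entries joining $v_j$ to a denominator tend to zero, and $D(\epsilon)\to\mp\pi^2/2$ for $\epsilon\to\pm\infty$. Hence ${\cal M}_j\Pi_T=0$ if $j\notin T$, whereas ${\cal M}_j\Pi_T=\Pi_T$ if $j\in T$.

Now set $v_i=v_j$ in (\ref{ansatz}). If $T$ contains neither $i$ nor $j$, then $\Pi_T$ has two equal rows and vanishes. If $T$ contains exactly one of them, $\Pi_T$ is removed by the mean of the limits in the common variable. It follows that $\sum_{T\ni i,j}c_T\Pi_T=0$. Applying either ${\cal M}_k$ or $1-{\cal M}_k$ for each remaining $k$ isolates any single term of that sum. Every non-empty $T$ contains a pair $i,j$, so $c_T\Pi_T=0$ for all of them. We conclude that $C_dZ=\Pi_\emptyset$.

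\end{document}
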